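\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}_s}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\Ob}{\overline{\Omega}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Convexity and multiple bubbling]{Convexity is the exact obstruction to multiple bubbling for local and fractional critical problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Brezis--Nirenberg problem and the slightly subcritical Lane--Emden problem for the spectral fractional Laplacian of order $0<s\le 1$. We prove that every smooth bounded nonconvex domain has, for every $k$, a projective image on which there are solutions blowing up at exactly $k$ points. On a convex domain the associated reduced energies have no critical point with $k\ge2$. We also prove a converse of Dancer's uniqueness conjecture, in every dimension and for every subcritical exponent: if the least energy solution is unique on all projective images of a domain, then the domain is convex.
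\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with the problems
\begin{equation}\label{BN}
\A u=u^{p_*}+\epsilon u,\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,
\end{equation}
and
\begin{equation}\label{LE}
\A u=u^{p},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\Omega\subset\R^n$, $n\ge2$, is a smooth bounded domain, $0<s\le1$, and $\A$ is the $s$-th spectral power of the Dirichlet Laplacian. The exponent $p_*=\frac{n+2s}{n-2s}$ is critical ($p_*=\infty$ if $n=2s$), $1<p<p_*$, and $\epsilon>0$ is small.

For $s=1$, Han \cite{H} and Rey \cite{R} showed that least energy solutions of \eqref{BN}, and of \eqref{LE} with $p=p_*-\epsilon$, concentrate at a critical point of the Robin function. Solutions with $k$ concentration points are governed by a function of $k$ points and $k$ scales, called the reduced energy; see Bahri, Li and Rey \cite{BLR} and Musso and Pistoia \cite{MP}. Choi, Kim and Lee \cite{CKL} developed this theory for $0<s<1$.

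These reductions leave a geometric question: which shapes carry solutions with several bubbles? The examples in \cite{MP,CKL} are dumbbells, with one lobe for each bubble. In the opposite direction, Grossi and Takahashi \cite{GT} excluded multiple bubbling on convex domains when $s=1$. For a fixed exponent the picture is similar. Dancer \cite{D} found several solutions of \eqref{LE} on dumbbells, and conjectured that the solution is unique on convex domains.

Convexity is invariant under projective maps, and we answer the question up to such maps. A \emph{projective image} of $\Omega$ is a domain $T(\Omega)$, where
\[T(x)=\frac{Ax+b}{\ell(x)}\]
is an invertible projective transformation whose affine denominator $\ell$ is positive on $\Ob$. It is again smooth and bounded. It is convex, or star-shaped, exactly when $\Omega$ is.

Let $G$ and $\tau$ be Green's function and the Robin function of $\A$ on a domain $D$. For $\beta\in[0,2)$, distinct points $\bx=(x_1,\dots,x_k)\in D^k$ and $\Lambda\in(0,\infty)^k$, the reduced energy is
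\begin{equation}\label{Psi}
\Psi_{k,\beta}(\bx,\Lambda)=\frac12\sum_{i}\tau(x_i)\Lambda_i^2-\frac12\sum_{i\ne j}G(x_i,x_j)\Lambda_i\Lambda_j-\sum_i N_\beta(\Lambda_i),
\end{equation}
where $N_0(t)=\log t$ and $N_\beta(t)=t^\beta/\beta$ for $\beta>0$. The value $\beta=0$ corresponds to \eqref{LE} with $p=p_*-\epsilon$, and $\beta=\frac{4s}{n-2s}$ to \eqref{BN} with $n>4s$. Our main result is the following dichotomy.

\begin{thm}\label{main}
Let $n\ge2$, $0<s\le1$, $n>2s$, and let $\Omega\subset\R^n$ be a smooth bounded domain.

\noindent (1) If $\Omega$ is convex, then on every projective image of $\Omega$ the function $\Psi_{k,\beta}$ has no critical point, for all $k\ge2$ and $\beta\in[0,2)$.

\noindent (2) If $\Omega$ is not convex, then for every $m\in\mathbb N$ there is a projective image $D$ of $\Omega$ with the following property. For each $k=1,\dots,m$ and all small $\epsilon>0$, problem \eqref{LE} on $D$ with $p=p_*-\epsilon$ has a solution $u_\epsilon$, and these solutions blow up at exactly $k$ interior points as $\epsilon\to0$. If $n>4s$, the same holds for \eqref{BN} on $D$.
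\end{thm}

\noindent The precise meaning of blow-up is given in Proposition \ref{reduction}. Part (2) is the substance of the theorem, and to our knowledge it is new also for $s=1$. It requires no symmetry, nondegeneracy or topology. A ball with one arbitrarily shallow dent already has projective images with arbitrarily many positive solutions. The domain has to change with $m$, because on a fixed domain $\Psi_{k,\beta}$ has no critical points for large $k$ (Remark \ref{finite}).

If $\Omega$ has nontrivial topology, it is enough to flatten it in any one direction.

\begin{thm}\label{flat}
In the setting of Theorem \ref{main}, suppose that $H^j(\Ob;\mathbb F)\neq0$ for some $j\ge1$ and some field $\mathbb F$. Then, given $m$, the conclusion of part (2) holds on $D=\{(x',\delta x^n):(x',x^n)\in\Omega\}$ for all sufficiently small $\delta>0$.
\end{thm}

The second part of the paper treats a fixed exponent. It gives a converse of Dancer's conjecture, in which uniqueness is assumed only for least energy solutions.

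\begin{thm}\label{converse}
Let $n\ge2$, $0<s\le1$ and $1<p<p_*$. Every smooth bounded nonconvex domain in $\R^n$ has a projective image on which \eqref{LE} has at least two least energy solutions.
\end{thm}

For $n=2$ and $s=1$, the least energy solution on a convex domain is unique by Lin \cite{Lin} and Brasco and Franzina \cite{BF}. The recent preprints \cite{BCDT,CLPZZ} prove uniqueness among all positive solutions, \cite{BCDT} for every bounded convex planar domain. Together with Theorem \ref{converse}, these results characterize convexity.

\begin{cor}
Let $n=2$, $s=1$ and $p>1$. A smooth bounded domain is convex if and only if \eqref{LE} has a unique least energy solution on each of its projective images. By \cite{BCDT}, ``least energy solution'' may be replaced by ``solution''.
\end{cor}

\noindent We do not prove Dancer's conjecture itself, which as far as we know remains open for $n\ge3$.

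\medskip
The proof of Theorem \ref{main} (2) uses no asymptotic expansion of Green's function in the degenerating domain. If $\Omega$ is not convex, then either $\Ob$ or its contact set with some supporting hyperplane has nontrivial reduced cohomology. We lift a resulting class to the space of $k$ points lying on different vertical chords. Flattening the domain makes the interaction of such points negligible, which bounds the energy from below on the support of the class. Sending the supporting hyperplane almost to infinity then makes the energy arbitrarily low near the contact set. A deformation argument produces a stable critical set.

Several ingredients have classical models. Characterizations of convexity by acyclicity go back to Aumann \cite{A}, and our induction on configuration spaces follows the pattern of Fadell and Neuwirth \cite{FN}. The interaction matrix and the elimination of the scales come from \cite{BLR}. For the Liouville equation on multiply connected planar domains, del Pino, Kowalczyk and Musso \cite{DKM} obtained any number of bubbles by a min-max argument. The proof of Theorem \ref{main} (1) follows the strategy of \cite{GT}. For the fact that blow-up configurations of the slightly subcritical problem are critical points of the reduced energy, see \cite{BLR,CK}.

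\medskip
Section \ref{sec-pre} collects the background. Section \ref{sec-convex} treats convex domains, and Section \ref{sec-def} contains the deformation argument. Theorems \ref{main} (2) and \ref{flat} are proved in Section \ref{sec-multi}, and Theorem \ref{converse} in Section \ref{sec-sub}. A boundary estimate for Green's function is proved in Appendix \ref{app}.

\bigskip
\noindent\textbf{Notations.}

\medskip
\noindent - A domain is open and connected. A point of $\R^n$ is written $x=(x^1,\dots,x^n)=(x',x^n)$, and the direction $e_n$ is called vertical.

\noindent - We put $\gamma=n-2s$.

\noindent - For the domain under consideration, $d(x)$ is the distance to the boundary, and $\nu=\nabla d$ is the inner normal near the boundary.

\noindent - $\conv E$ is the convex hull of $E$, and $h(\xi)=\max_{x\in\Ob}\xi\cdot x$ is the support function of $\Omega$.

\noindent - Maps defined on a domain act on $k$-tuples of points componentwise.

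\noindent - The positive constants $c$ and $C$ may change from one occurrence to the next.

\section{Preliminaries}\label{sec-pre}
Throughout this section $D$ is a smooth bounded domain.

\subsection{The fractional Laplacian}
Let $H_0^s(D)$ be the domain of $\A^{1/2}$, with the norm $\|u\|_D=\|\A^{1/2}u\|_{L^2}$. For $0<s<1$ one has
\begin{equation}\label{ext}
\|u\|_D^2=c_s\min\int_{D\times(0,\infty)}t^{1-2s}|\nabla U|^2\,dx\,dt,
\end{equation}
where the minimum is taken over functions with trace $u$ at $t=0$ which vanish on $\partial D\times(0,\infty)$; see \cite{CS,CDDS}. For $s=1$ the norm is the Dirichlet integral. Extension by zero shows that the norm does not increase when $D$ is enlarged, and that it dominates the norm of $\dot H^s(\R^n)$.

For $1<p<p_*$ the embedding $H_0^s(D)\subset L^{p+1}(D)$ is compact. The least energy solutions of \eqref{LE} are the suitably normalized nonnegative minimizers of
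\[S(D)=\min\{\|u\|_D^2:\|u\|_{L^{p+1}}=1\}.\]

\subsection{Green's function and the Robin function}
From here to the end of Section \ref{sec-multi} we assume $\gamma>0$. Let $p_t$ be the Dirichlet heat kernel of $D$, and let $g_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. The ratio $p_t(x,y)/g_t(x-y)$ is the probability that the Brownian bridge from $x$ to $y$ in time $t$ stays in $D$. We have
\begin{equation}\label{green}
G(x,y)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}p_t(x,y)\,dt=\frac{\mathfrak a_{n,s}}{|x-y|^{\gamma}}-H(x,y),\qquad \tau(x)=H(x,x),
\end{equation}
where $H$ is the same integral with $g_t(x-y)-p_t(x,y)$ in place of $p_t(x,y)$. The function $H$ is smooth on $D\times D$ (see Appendix \ref{app}), and $G$ and $\tau$ are positive. These definitions make sense for unbounded open sets too. When the set is enlarged, $G$ increases and $\tau$ decreases. Both are homogeneous of degree $-\gamma$ under dilations.

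\begin{lem}\label{boundary}
There are $r_1,C_1>0$, depending on $D$ and $s$, such that for $d(x)\le r_1$,
\[\nu(x)\cdot\nabla\tau(x)\le-\frac{\gamma}{2d(x)}\tau(x),\]
and
\[\nu(x)\cdot\nabla_xG(x,y)\ge-C_1G(x,y)\quad\text{for all }y\ne x\text{ with }d(y)\ge d(x).\]
\end{lem}
\noindent The proof is given in Appendix \ref{app}.

\subsection{The finite dimensional reduction}
We use the notion of stability introduced by Li \cite{Li}.

\begin{defn}
A nonempty compact set $K$ of critical points of a $C^1$ function $\Psi$ is \emph{stable} if, for every open $U\supset K$, every $f\in C^1(U)$ with $\|f-\Psi\|_{C^1(U)}$ sufficiently small has a critical point in $U$.
\end{defn}

\begin{prop}[\cite{CKL,MP,BMP}]\label{reduction}
Suppose that $\Psi_{k,0}$ has a stable critical set $K$ on $D$. Then for all small $\epsilon>0$, problem \eqref{LE} on $D$ with $p=p_*-\epsilon$ has a solution which is a sum of $k$ projected Aubin--Talenti bubbles and of a remainder tending to zero in $H^s_0(D)$. The centers and the normalized scales of the bubbles approach $K$ as $\epsilon\to0$. In particular, along subsequences the solutions blow up at exactly $k$ distinct points of $D$.

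If $n>4s$, the same statement holds for \eqref{BN}, with $\Psi_{k,4s/\gamma}$ in place of $\Psi_{k,0}$.
\end{prop}

\noindent For $s<1$ this is \cite[Theorems 1.4 and 1.7]{CKL}; see also Proposition 5.4 there. After the substitution $\Lambda_i=c\lambda_i^{\gamma/2}$, the functions $\widetilde\Upsilon_k$ and $\Upsilon_k$ of that paper become positive multiples of $\Psi_{k,0}$ and $\Psi_{k,4s/\gamma}$, up to an additive constant. For $s=1$ see \cite{MP,BMP}.

\subsection{Projective maps}
Suppose that $0\in\conv\Omega$, so that $\{\xi:h(\xi)<1\}$ is bounded. For $\xi$ in this set put
\[\ell_\xi(x)=1-\xi\cdot x,\qquad P_\xi(x)=\frac{x}{\ell_\xi(x)},\qquad L_\delta(y)=(y',\delta y^n)\quad(0<\delta\le1).\]
All the images we construct have the form $L_\delta P_\xi(\Omega)$. Since $P_\xi^{-1}(y)=y/(1+\xi\cdot y)$, we have
\begin{equation}\label{inv}
P_\xi^{-1}(P_\xi x+\zeta)-x=\frac{\ell_\xi(x)}{1+\ell_\xi(x)\,\xi\cdot\zeta}\big(\zeta-(\xi\cdot\zeta)x\big).
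\end{equation}
In particular, $P_\xi^{-1}$ is Lipschitz on the convex set $P_\xi(\conv\Omega)$, uniformly in $\xi$.

\begin{lem}\label{balls}
Let $\theta>0$.

\noindent (1) There is $c>0$, independent of $\xi$, such that $B(P_\xi x,c)\subset P_\xi(\Omega)$ whenever $x\in\Omega$ and $d(x)\ge\theta\ell_\xi(x)$.

\noindent (2) For every $R>0$ the following holds for all small $\sigma>0$. If $h(\xi)=\xi\cdot x_0=1-\sigma$ with $x_0\in\Ob$, and $x=x_0-\theta\sigma\xi/|\xi|$, then $B(P_\xi x,R)\subset P_\xi(\Omega)$.
\end{lem}
\begin{proof}
For small $|\zeta|$, the vector \eqref{inv} has length at most $C\ell_\xi(x)|\zeta|$. This gives (1).

In (2), $|\xi|$ is bounded above and below, and $\ell_\xi(x)=O(\sigma)$. For $|\zeta|\le R$ the vector \eqref{inv} is $O(\sigma)$. Its scalar product with $\xi$ is $O(\sigma^2)$, because $\xi\cdot(\zeta-(\xi\cdot\zeta)x)=\ell_\xi(x)\,\xi\cdot\zeta$. The inner normal at $x_0$ is $-\xi/|\xi|$. Thus $P_\xi^{-1}(P_\xi x+\zeta)-x_0$ has inner normal component $\theta\sigma+O(\sigma^2)$ and tangential component $O(\sigma)$. For small $\sigma$ the point lies in an interior ball of fixed radius tangent to $\partial\Omega$ at $x_0$.
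\end{proof}

\section{Convex domains}\label{sec-convex}
For $s=1$ the convexity of the Robin function is due to Cardaliaguet and Tahraoui \cite{CT}. We obtain it by scaling Brownian paths, in the spirit of Borell \cite{B}.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Let $D$ be convex, and let $\omega$ be the range of a Brownian bridge from $0$ to $0$ in time $1$. The function $\rho_\omega(x)=\sup\{r>0:x+r\omega\subset D\}$ is positive and concave on $D$. By \eqref{green} and Brownian scaling,
\[\tau(x)=c\int_0^\infty t^{-1-\gamma/2}\,\mathbb P\big(\sqrt t\ge\rho_\omega(x)\big)\,dt=\frac{2c}{\gamma}\,\mathbb E\,\rho_\omega(x)^{-\gamma}.\]
Hence $\tau$ is convex. By Lemma \ref{boundary} it has a minimum point in $D$, which we take as the origin. Then $x\cdot\nabla\tau(x)\ge0$.

For $\lambda\ge1$ we have $D\subset\lambda D$, and so $G(x,y)\le\lambda^{-\gamma}G(x/\lambda,y/\lambda)$. Differentiation at $\lambda=1$ gives $x\cdot\nabla_xG+y\cdot\nabla_yG\le-\gamma G$. Therefore, for $k\ge2$,
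\[\sum_i x_i\cdot\nabla_{x_i}\Psi_{k,\beta}\ge\frac\gamma2\sum_{i\ne j}G(x_i,x_j)\Lambda_i\Lambda_j>0.\qedhere\]
\end{proof}

\section{A deformation property of the reduced energy}\label{sec-def}
Fix a smooth bounded domain $D$, $k\ge1$ and $\beta\in[0,2)$, and write $\Psi=\Psi_{k,\beta}$.

\subsection{Elimination of the scales}
Let $M(\bx)$ be the symmetric matrix with diagonal entries $\tau(x_i)$ and off-diagonal entries $-G(x_i,x_j)$. Let $\mathcal P\subset D^k$ be the open set of $k$-tuples of distinct points for which $M(\bx)$ is positive definite. Define
\[\Phi(\bx)=\inf_\Lambda\Psi(\bx,\Lambda)\quad\text{on }\mathcal P,\qquad \Phi=-\infty\quad\text{on }D^k\setminus\mathcal P.\]
We also put $\phi(r)=\min_{t>0}\big(\frac12rt^2-N_\beta(t)\big)$. This is an increasing function of $r>0$ which tends to $-\infty$ as $r\to0$. Directly from \eqref{Psi},
\begin{equation}\label{bounds}
\Phi(\bx)\le\sum_i\phi(\tau(x_i)),\qquad\text{and}\qquad \Phi(\bx)\ge k\phi(1)\quad\text{if }M(\bx)\ge I.
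\end{equation}

\begin{lem}\label{Phi}
(1) For $\bx\in\mathcal P$, the function $\Psi(\bx,\cdot)$ has exactly one critical point $\Lambda(\bx)$. It is the minimum point, and it depends smoothly on $\bx$.

\noindent (2) The function $\Phi:D^k\to[-\infty,\infty)$ is continuous.

\noindent (3) There is $r_0>0$, depending only on $D$ and $s$, such that if $\bx\in\mathcal P$ and $d(x_i)=\min_jd(x_j)\le r_0$, then $\nu(x_i)\cdot\nabla_{x_i}\Psi(\bx,\Lambda(\bx))<0$.
\end{lem}
\begin{proof}
(1) Use the variables $y_i=\Lambda_i^2$. The functions $-\sqrt{y_iy_j}$ are convex, and $-N_\beta(\sqrt{y_i})$ has positive second derivative. So $\Psi(\bx,\cdot)$ has positive definite Hessian in $y$. It is coercive because $M(\bx)>0$ and $\beta<2$. Its minimum is interior, since the derivative of $-N_\beta(\sqrt{y_i})$ tends to $-\infty$ as $y_i\to0$. The implicit function theorem gives smoothness.

(2) Let $\bx^l\in\mathcal P$ converge to $\bx\in D^k\setminus\mathcal P$. On $\mathcal P$ we have $G(x_i,x_j)^2<\tau(x_i)\tau(x_j)$, so the points of $\bx$ are distinct. The matrix $M(\bx)$ is positive semidefinite and singular. By the Perron--Frobenius theorem it has a null vector $v$ with positive entries. For every $t>0$,
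\[\limsup_l\Phi(\bx^l)\le\Psi(\bx,tv)=-\sum_iN_\beta(tv_i),\]
and the right-hand side tends to $-\infty$ as $t\to\infty$.

(3) The equation $\partial_{\Lambda_i}\Psi=0$ gives $\sum_{j\ne i}G(x_i,x_j)\Lambda_j<\tau(x_i)\Lambda_i$. Hence Lemma \ref{boundary} yields
\[\nu(x_i)\cdot\nabla_{x_i}\Psi\le\Big(-\frac{\gamma}{4d(x_i)}+C_1\Big)\tau(x_i)\Lambda_i^2,\]
which is negative when $d(x_i)$ is small.
\end{proof}

\begin{rem}\label{finite}
At a critical point of $\Psi$, the vectors $\Lambda$ and $M(\bx)\Lambda$ have positive entries. Pairing with the Perron--Frobenius eigenvector shows that $\bx\in\mathcal P$. By (3), all the points lie in $\{d>r_0\}$, and the inequality $G(x_i,x_j)^2<\tau(x_i)\tau(x_j)$ keeps them a fixed distance apart. So $k$ is bounded in terms of $D$ and $s$.
\end{rem}

\subsection{The deformation}
\begin{prop}\label{deform}
Suppose that $\Psi$ has no stable critical set. Let $a\in\R$, and let $E\subset D^k$ be compact. Then there is a homotopy $\eta_t:E\to D^k$, $0\le t\le1$, starting from the inclusion, such that
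\[\Phi\circ\eta_1<a\quad\text{on }E,\qquad \eta_t(\bx)=\bx\quad\text{whenever }\Phi(\bx)\le a-3.\]
\end{prop}
\begin{proof}
Choose $r\in(0,r_0]$ with $d(x_i)\ge r$ for all $\bx\in E$ and all $i$. By Lemma \ref{Phi} (2),
\[\mathcal X=\{\bx\in D^k:\ d(x_i)\ge r\text{ for all }i,\ \Phi(\bx)\ge a-4\}\]
is a compact subset of $\mathcal P$. For $0<\kappa<1$ put
\[\mathcal N=\{(\bx,\Lambda):\ \bx\in\mathcal X,\ \Psi(\bx,\Lambda)-\Phi(\bx)\le\kappa\}.\]
By strict convexity in the variables $y_i$, this set shrinks to the graph of $\Lambda(\cdot)$ over $\mathcal X$ as $\kappa\to0$. Using Lemma \ref{Phi} (3), we fix $\kappa$ so small that $\mathcal N$ is compact and
\begin{equation}\label{inward}
\nu(x_i)\cdot\nabla_{x_i}\Psi<0\quad\text{at all points of $\mathcal N$ with }d(x_i)=r.
\end{equation}
Let $K$ be the compact, possibly empty, set of critical points of $\Psi$ in $\mathcal N$. Take a smooth $\chi\ge0$ with $\chi(0)=1$ and $\chi=0$ on $[\kappa/2,\infty)$, and define on $\mathcal P\times(0,\infty)^k$
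\[V=-\big(\chi(\Psi-\Phi)\nabla_\bx\Psi,\ \nabla_\Lambda\Psi\big).\]
By Lemma \ref{Phi} (1), $V\cdot\nabla\Psi<0$ on $\mathcal N\setminus K$.

Since $K$ is not stable, there are an open set $U\supset K$ and functions $f$, arbitrarily close to $\Psi$ in $C^1(U)$, with no critical point in $U$. (If $K$ is empty, take $U$ empty.) After shrinking $U$, we may assume that $\bx\in\mathcal P$, $d(x_i)>r$ and $\Psi-\Phi<\kappa/2$ on $U$. Choose open sets $K\subset U_1\Subset U_2\Subset U$ and a cutoff $\chi_2\in C_c^\infty(U)$ equal to $1$ on $U_2$. Put $\widetilde\Psi=\Psi+\chi_2(f-\Psi)$. If $f$ is close enough to $\Psi$, then
\[|\widetilde\Psi-\Psi|<\tfrac14,\qquad V\cdot\nabla\widetilde\Psi<0\quad\text{on }\mathcal N\setminus U_1.\]
On $U_2$ we have $\widetilde\Psi=f$, so there is a smooth field $V'$ on $U_2$ with $V'\cdot\nabla\widetilde\Psi<0$. Let $\chi_1\in C_c^\infty(U_2;[0,1])$ be equal to $1$ on $U_1$, and set $\widetilde V=\chi_1V'+(1-\chi_1)V$. By compactness, $\widetilde V\cdot\nabla\widetilde\Psi\le-c<0$ on $\mathcal N$.

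Let $\vartheta\ge0$ be smooth, equal to $0$ on $(-\infty,a-3]$ and to $1$ on $[a-2,\infty)$. We claim that the forward flow of $\vartheta(\Psi)\widetilde V$ preserves $\mathcal N$. Near a point of $\mathcal N$ with $d(x_i)=r$, the function $d(x_i)$ does not decrease, by \eqref{inward}. Near a point with $\Psi-\Phi=\kappa$, the tuple $\bx$ is fixed and $\Psi$ does not increase. Near a point with $\Phi=a-4$ we have $\Psi<a-3$, so the field vanishes. This proves the claim.

Along the flow $\widetilde\Psi$ does not increase, and it decreases at rate at least $c$ while $\Psi\ge a-2$. Hence there is a time $t_*$ by which every trajectory in $\mathcal N$ has met $\{\Psi\le a-2\}$. At time $t_*$ it satisfies $\Phi\le\Psi\le a-\frac32$.

For $\bx\in E\cap\mathcal X$, let $\eta_t(\bx)$ be the $\bx$-component at time $tt_*$ of the trajectory starting at $(\bx,\Lambda(\bx))$. For $\Phi(\bx)\le a-3$, let $\eta_t(\bx)=\bx$. These two closed sets cover $E$, and the definitions agree on their intersection.
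\end{proof}

\section{Construction of solutions concentrating at multiple points}\label{sec-multi}
We use \v Cech cohomology $H^*$, and its compactly supported version $H^*_c$, with coefficients in a field. A compact set is \emph{acyclic} if it has the cohomology of a point. We need the following standard facts about locally compact Hausdorff spaces \cite[Chapter II]{Br}.
\begin{itemize}
\item For a compact pair, $H^*(Y,B)=H^*_c(Y\setminus B)$. The groups $H_c^*$ of a space, of a closed subset and of its complement form a long exact sequence.
\item The K\"unneth formula holds for $H^*_c$.
\item Every class in $H_c^*(Y)$ comes from $H_c^*(O)$ for some relatively compact open set $O\subset Y$.
\item (Vietoris--Begle) A proper surjection with acyclic fibers induces an isomorphism in $H^*_c$.
\end{itemize}

\subsection{The topology of a nonconvex domain}
A \emph{contact set} is the intersection of $\Ob$ with a supporting hyperplane.

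\begin{lem}\label{contact}
If $\Omega$ is not convex, there is a set $F$, either empty or a contact set, such that $H^j(\Ob,F)\ne0$ for some $j\ge1$.
\end{lem}
\begin{proof}
If $\Ob$ is not acyclic, we take $F=\emptyset$, since $\Ob$ is connected. Suppose that $\Ob$ is acyclic. Then $H^j(\Ob,F)\cong\widetilde H^{j-1}(F)$ for every contact set $F$, so it suffices to find one which is not acyclic.

Assume that all contact sets are acyclic, and let
\[Z=\{(\xi,x)\in S^{n-1}\times\Ob:\ \xi\cdot x=h(\xi)\}.\]
By the Vietoris--Begle theorem, the projection $Z\to S^{n-1}$ is an isomorphism in cohomology. The domain $\Omega$ is the interior of $\Ob$ and is not convex, so the open set $\conv\Omega$ contains a point $z\notin\Ob$. On $Z$ we have $\xi\cdot(x-z)>0$. Hence the projection is homotopic to the map $(\xi,x)\mapsto(x-z)/|x-z|$, which factors through $\Ob$. It follows that $H^{n-1}(\Ob)\ne0$, a contradiction.
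\end{proof}

Fix such a set $F$. We take $0\in\Omega$. If $F\neq\emptyset$, we rotate and dilate so that $h(e_1)=1$ and $F=\Ob\cap\{x^1=1\}$.

For $x,y\in\Ob$, write $x\sim y$ if $x'=y'$ and the segment $[x,y]$ lies in $\Ob$. This is a closed equivalence relation whose classes are vertical segments or points. Since $n\ge2$, the set $F$ is a union of classes. Put $X=\Ob\setminus F$ and
\[\mathcal C_k=\{\bx\in X^k:\ x_i\not\sim x_l\text{ for }i\ne l\},\qquad F_k=\Ob^k\setminus X^k.\]
The set $\mathcal C_k$ is open in $\Ob^k$.

\begin{lem}\label{link}
For every $k\ge1$ there is a compact set $\Sigma\subset\mathcal C_k$ with the following property. If $\Theta_t:\Ob^k\to\Ob^k$ is a homotopy with $\Theta_0=\mathrm{id}$ and $\Theta_t(F_k)\cap\Sigma=\emptyset$ for all $t\in[0,1]$, then $\Theta_1(\Ob^k)$ meets $\Sigma$.
\end{lem}
\begin{proof}
Let $j\ge1$ be the largest degree in which $H_c^j(X)=H^j(\Ob,F)$ is nonzero. We show by induction on $k$ that
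\begin{equation}\label{ind}
H_c^i(\mathcal C_k)=0\ \text{ for }i>kj,\qquad H_c^{kj}(\mathcal C_k)\to H_c^{kj}(X^k)\ \text{ is onto}.
\end{equation}
This is clear for $k=1$. Assume it for $k$, and let $B=(\mathcal C_k\times X)\setminus\mathcal C_{k+1}$. This set is the disjoint union of the $k$ closed sets $\{(\bx,y):y\sim x_l\}$. Each of them projects properly onto $\mathcal C_k$ with convex fibers. Hence $H_c^i(B)=0$ for $i>kj$. Consider the exact sequence
\[H_c^{i-1}(B)\to H_c^i(\mathcal C_{k+1})\to H_c^i(\mathcal C_k\times X)\to H_c^i(B).\]
For $i>(k+1)j$ the first and third groups vanish, and so does the second. For $i=(k+1)j$ the last group vanishes, because $j\ge1$. So the second group maps onto $H_c^{kj}(\mathcal C_k)\otimes H_c^j(X)$, which in turn maps onto $H_c^{(k+1)j}(X^{k+1})$. This proves \eqref{ind}.

The group $H_c^{kj}(X^k)=H_c^j(X)^{\otimes k}$ is nonzero. Therefore there is a relatively compact open set $O\subset\mathcal C_k$ such that $H_c^{kj}(O)\to H_c^{kj}(X^k)$ is nonzero. In other words, the inclusion of compact pairs
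\[(\Ob^k,F_k)\to(\Ob^k,\Ob^k\setminus O)\]
is nonzero in cohomology. Let $\Sigma=\overline O$. A homotopy as in the statement is a homotopy of this map of pairs. If $\Theta_1(\Ob^k)$ missed $\Sigma$, then $\Theta_1$ would induce the zero map.
\end{proof}

\subsection{The energy on the linking set}
Fix $k$ and $\Sigma$. For $\sigma,\delta\in(0,1]$ we set
\[\xi=(1-\sigma)e_1,\qquad \ell=\ell_\xi,\qquad T=L_\delta P_\xi,\qquad D=T(\Omega).\]
If $F=\emptyset$ we always take $\sigma=1$, so that $T=L_\delta$. From now on $G$, $\tau$, $M$ and $\Phi$ refer to $D$.

\begin{lem}\label{lower}
There is $\delta_0>0$, independent of $\sigma$, such that $M(T\bx)\ge I$ for all $\delta\le\delta_0$ and all $\bx\in\Sigma\cap\Omega^k$.
\end{lem}
\begin{proof}
There is $\rho\in(0,1)$ with the following property: for $\bx\in\Sigma$ and $i\ne l$, no path in $\Ob\cap\{z:|z'-x_i'|\le3\rho\}$ joins $x_i$ to $x_l$. Otherwise a Hausdorff limit of such paths would be a connected subset of $\Ob$ contained in a vertical line. This would give $x_i\sim x_l$ for some $\bx\in\Sigma$. If $F\ne\emptyset$, we also take $\rho$ so small that
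\begin{equation}\label{away}
x_i^1\le1-2\rho\quad\text{for all }\bx\in\Sigma\text{ and all }i.
\end{equation}

The constants below do not depend on $\sigma$, $\delta$ or $\bx$. Let $\bx\in\Sigma\cap\Omega^k$ and $y_i=Tx_i$. The first $n-1$ components of \eqref{inv} depend only on $x'$ and $\zeta'$. So there is $\rho'>0$ such that every $z\in\Omega$ with $|(Tz)'-y_i'|<\rho'$ satisfies $|z'-x_i'|<\rho$. For such $z$ we have $\ell(z)\ge\rho$. Consequently
\[D\cap\{y:|y'-y_i'|<\rho'\}\subset\{y:|y^n|\le C\delta\}.\]
For $\delta<\rho'$, the complement of $D$ thus contains a closed ball of radius $\delta$ whose distance from $y_i$ lies between $\delta$ and $C\delta$. Comparison with the exterior of this ball and scaling give
\begin{equation}\label{taulow}
\tau(y_i)\ge c\,\delta^{-\gamma}.
\end{equation}

Let $D_i$ be the component of $D\cap\{|y'-y_i'|<\rho'\}$ containing $y_i$. By the choice of $\rho$, the sets $D_i$ are pairwise disjoint. A path in $D$ from $y_i$ to $D\setminus D_i$ must move horizontally by at least $\rho'$. Hence
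\[\int_{D\setminus D_i}p_{t/2}(y_i,z)\,dz\le Ce^{-c/t}.\]
For $i\ne l$, every $z\in D$ lies outside $D_i$ or outside $D_l$. Therefore
\[p_t(y_i,y_l)=\int_Dp_{t/2}(y_i,z)\,p_{t/2}(z,y_l)\,dz\le Ct^{-n/2}e^{-c/t}.\]
Since $n>2s$, integration in \eqref{green} gives $G(y_i,y_l)\le C$. Together with \eqref{taulow}, this proves the lemma.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{main} and \ref{flat}}
\begin{prop}\label{stable}
Let $k\ge1$, $\beta\in[0,2)$ and $0<\delta\le\delta_0$. If $F=\emptyset$, then $\Psi_{k,\beta}$ has a stable critical set on $D$. If $F\neq\emptyset$, the same is true for all sufficiently small $\sigma>0$.
\end{prop}
\begin{proof}
Put $a=k\phi(1)$. By Lemma \ref{lower} and \eqref{bounds},
\begin{equation}\label{high}
\Phi\circ T\ge a\quad\text{on }\Sigma\cap\Omega^k.
\end{equation}

Let $\varphi_t$ be the flow of a smooth vector field of length at most $1$ which, near $\partial\Omega$, is the gradient of the signed distance function (positive inside $\Omega$). There is $t_0>0$ such that $\varphi_t(x)\in\Omega$ and $\dist(\varphi_t(x),\partial\Omega)\ge t$ for $x\in\Ob$ and $0<t\le t_0$. Fix $\theta\in(0,1)$, independent of $\sigma$, with $\theta\ell\le t_0$ on $\Ob$. Define
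\[\psi_t(x)=\varphi_{t\theta\ell(x)}(x),\qquad x\in\Ob,\quad0\le t\le1.\]
Since $|\nabla\ell|\le1$, we have $\ell(\psi_1x)\le2\ell(x)$, and hence $\dist(\psi_1x,\partial\Omega)\ge\frac\theta2\ell(\psi_1x)$. By Lemma \ref{balls} (1), $D$ contains the ball of radius $c\delta$ about $T\psi_1x$. Thus
\[\tau(T\psi_1x)\le C\delta^{-\gamma}\quad\text{for all }x\in\Ob,\]
with $C$ independent of $\sigma$.

Suppose that $F\ne\emptyset$. For $x\in F$ and small $\sigma$ we have $\psi_1(x)=x-\theta\sigma e_1$. By Lemma \ref{balls} (2), $\tau(T\psi_1x)\to0$ uniformly on $F$ as $\sigma\to0$, with $\delta$ fixed. In view of \eqref{bounds}, for all small $\sigma<\rho$ we get
\begin{equation}\label{low}
\Phi(T\psi_1\bx)\le a-3\quad\text{for all }\bx\in F_k.
\end{equation}
Moreover $\psi_t(F_k)\cap\Sigma=\emptyset$ for $0\le t\le1$, by \eqref{away}. If $F=\emptyset$, these two statements are vacuous.

Now assume that $\Psi_{k,\beta}$ has no stable critical set on $D$. Let $\eta_t$ be the homotopy of Proposition \ref{deform} for $E=T\psi_1(\Ob^k)$. Let $\Theta$ be the homotopy $\psi_t$ followed by the homotopy $T^{-1}\eta_tT\psi_1$. By \eqref{low}, the second homotopy is stationary on $F_k$. So $\Theta_t(F_k)$ never meets $\Sigma$. The set $\Theta_1(\Ob^k)$ lies in $\Omega^k$, and $\Phi\circ T<a$ on it. By \eqref{high} it misses $\Sigma$, which contradicts Lemma \ref{link}.
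\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2) and Theorem \ref{flat}]
Only finitely many pairs $(k,\beta)$ are involved: $k\le m$, and $\beta=0$ or, if $n>4s$, $\beta=4s/\gamma$. Choose first $\delta$ and then $\sigma$ so that Proposition \ref{stable} applies to all of them. Proposition \ref{reduction} provides the solutions. Under the hypothesis of Theorem \ref{flat} we may take $F=\emptyset$. Then no rotation is needed, and $T=L_\delta$.
\end{proof}

\section{The subcritical problem}\label{sec-sub}
In this section $n\ge2$, $0<s\le1$ and $1<p<p_*$. By a \emph{minimizer} on $D$ we mean a function $u\ge0$ with $\|u\|_{L^{p+1}}=1$ and $\|u\|_D^2=S(D)$. The first lemma says that on a flat domain a minimizer concentrates near one vertical chord.

\begin{lem}\label{conc}
For all $\kappa,\lambda>0$ there is $w>0$ with the following property. If $D\subset\{|y^n|<w\}$ and $u$ is a minimizer on $D$, then there is a connected open set $W\subset D$ such that $\int_Wu^{p+1}\ge1-\kappa$ and $|y'-z'|\le\lambda$ for all $y,z\in W$.
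\end{lem}
\begin{proof}
Let $\kappa_1>0$. Choose Lipschitz functions $\chi_\alpha(y')\ge0$, lattice translates of one another, with $\sum\chi_\alpha^2=1$. We require that $\chi_\alpha$ be supported in an open cube $Q_\alpha\subset\R^{n-1}$ of diameter $\lambda$, and that $\max_\alpha\chi_\alpha=1$ outside a periodic set of density at most $\kappa_1$. By averaging over translations, we may assume that the part of $D$ above this exceptional set carries at most $\kappa_1$ of the mass of $u^{p+1}$.

For each $\alpha$ and each component $W$ of $D\cap(Q_\alpha\times\R)$, put $m_{\alpha,W}=\int_W(\chi_\alpha u)^{p+1}$. Then $\sum m_{\alpha,W}\ge1-\kappa_1$. If $s<1$, let $U$ attain the minimum in \eqref{ext}, and use $1_W\chi_\alpha U$ as a test function for $S(D)$. We have
\[\sum_\alpha|\nabla(\chi_\alpha U)|^2=|\nabla U|^2+U^2\sum_\alpha|\nabla\chi_\alpha|^2.\]
With the Poincar\'e inequality in the vertical variable, this gives
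\[S(D)\sum m_{\alpha,W}^{2/(p+1)}\le\big(1+C_{\kappa_1,\lambda}w^2\big)S(D).\]
For $s=1$ the same computation applies to $u$ itself. Hence
\[(1-\kappa_1)\big(\sup m_{\alpha,W}\big)^{-\frac{p-1}{p+1}}\le1+C_{\kappa_1,\lambda}w^2.\]
It remains to choose first $\kappa_1$ and then $w$ small.
\end{proof}

\begin{lem}\label{slab}
For every $\kappa>0$ there is $R_\kappa$ such that, if $D$ contains a ball of radius $R\ge R_\kappa w$, then every minimizer on $D$ satisfies $\int_{\{|y^n|\le w\}}u^{p+1}\le\kappa$.
\end{lem}
\begin{proof}
Let $b=s-\frac n2+\frac n{p+1}>0$. By monotonicity and scaling, $\|u\|_{\dot H^s(\R^n)}^2\le S(D)\le CR^{-2b}$. Let $u_r$ be the mollification at scale $r$ of $u$, extended by zero. The Sobolev inequality and scaling give
\[\|u-u_r\|_{L^{p+1}}\le Cr^b\|u\|_{\dot H^s}\le C(r/R)^b.\]
By Jensen's inequality, $\int_{\{|y^n|\le w\}}u_r^{p+1}\le Cw/r$. Take $r=\sqrt{wR}$.
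\end{proof}

\begin{proof}[Proof of Theorem \ref{converse}]
As in Lemma \ref{contact}, we may place the origin in $(\conv\Omega)\setminus\Ob$. For $\sigma,\delta\in(0,1)$ let
\[Q=\{\xi\in\R^n:h(\xi)\le1-\sigma\},\qquad D_\xi=L_\delta P_\xi(\Omega)\quad(\xi\in Q).\]
The set $Q$ is a convex body with $0$ in its interior. For a minimizer $u$ on $D_\xi$, let $\mu$ be the image of the probability measure $u^{p+1}dy$ under $(L_\delta P_\xi)^{-1}$, and let $\mathbf b(u)=\int_\Omega x\,d\mu$.

\medskip
\noindent\emph{Step 1. If $\sigma$ is small, then $\xi\cdot\mathbf b(u)>0$ for all $\xi\in\partial Q$ and all $\delta$.}
We have $\xi\cdot\mathbf b(u)=1-\int\ell_\xi\,d\mu$, and $0<\ell_\xi\le C$ on $\Omega$. The set $\{x\in\Omega:\ell_\xi(x)\ge\frac12\}$ is mapped into the slab $\{|y^n|\le C\delta\}$. Here $C$ depends only on $\Omega$. By Lemma \ref{balls} (2), $D_\xi$ contains a ball of radius $\delta R$, where $R\to\infty$ as $\sigma\to0$, uniformly in $\xi\in\partial Q$. Lemma \ref{slab} shows that $\mu\{\ell_\xi\ge\frac12\}\to0$ uniformly. So $\int\ell_\xi\,d\mu<1$ for small $\sigma$. We fix such a $\sigma$.

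\medskip
\noindent\emph{Step 2. If $\delta$ is small, then $\mathbf b(u)\ne0$ for all $\xi\in Q$.}
All the domains $D_\xi$ lie in $\{|y^n|<C\delta/\sigma\}$. Given $\kappa,\lambda>0$, Lemma \ref{conc} therefore applies for small $\delta$ and gives a set $W$. The set $W_1=L_\delta^{-1}W$ is connected, so its projection to the vertical axis is an interval. Hence each point of $\conv W_1$ has the same height as some point of $W_1$, and lies within distance $\lambda$ of it.

The map $P_\xi^{-1}$ preserves convex hulls and is uniformly Lipschitz on $P_\xi(\conv\Omega)$. So $\conv(P_\xi^{-1}W_1)$ lies within distance $C\lambda$ of $\Omega$. Since $\mu(P_\xi^{-1}W_1)\ge1-\kappa$, we obtain
\[\dist(\mathbf b(u),\Omega)\le C(\lambda+\kappa).\]
For small $\lambda$ and $\kappa$ this is less than $\dist(0,\Omega)$. We fix a corresponding $\delta$.

\medskip
\noindent\emph{Step 3.} Suppose that for each $\xi\in Q$ there is only one minimizer $u_\xi$ on $D_\xi$. We claim that $\xi\mapsto\mathbf b(u_\xi)$ is continuous. If $\xi_l\to\xi$, the natural diffeomorphisms $D_\xi\to D_{\xi_l}$ converge to the identity in $C^1$. By \eqref{ext}, they distort the energy and the $L^{p+1}$ norm by factors tending to $1$. Thus $S(D_{\xi_l})\to S(D_\xi)$, and the pull-backs of $u_{\xi_l}$ form a minimizing sequence on $D_\xi$. By compactness and uniqueness they converge to $u_\xi$ in $L^{p+1}$, which proves the claim.

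By Step 1, the map $\xi\mapsto\mathbf b(u_\xi)$ is linearly homotopic to the identity without zeros on $\partial Q$. Its Brouwer degree is therefore $1$, and it vanishes somewhere in $Q$. This contradicts Step 2. Hence some $D_\xi$ has two distinct minimizers, and so two least energy solutions.
\end{proof}

\appendix
\section{Proof of Lemma \ref{boundary}}\label{app}
We use two known estimates on a smooth bounded domain with $n>2s$. The first is
\begin{equation}\label{Glow}
G(x,y)\ge c\min\Big\{1,\frac{d(x)d(y)}{|x-y|^2}\Big\}|x-y|^{-\gamma};
\end{equation}
see \cite{SV,S} for $s<1$ and \cite{Z} for $s=1$. The second is that $p_t(\cdot,y)$ belongs to $C^2(\overline D)$, vanishes on $\partial D$, and satisfies
\begin{equation}\label{heat}
|\nabla_x^jp_t(x,y)|\le Ct^{-(n+j)/2}e^{-c|x-y|^2/t},\qquad j=0,1,2.
\end{equation}
For $t\le1$ see \cite[Chapter IV, \S16]{LSU}. For $t\ge1$ it follows from the exponential decay of the semigroup.

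\medskip
\noindent\emph{The regular part.} For any open set, $q_t(x,y)=g_t(x-y)-p_t(x,y)$ satisfies
\[0\le q_t(x,y)\le C\min\{t^{-n/2},d(y)^{-n}\}\]
by the maximum principle. Extended by zero for $t\le0$, it solves $2\partial_tq=(\Delta_x+\Delta_y)q$. Interior parabolic estimates and integration in $t$ show that $H$ is smooth and that
\begin{equation}\label{Hder}
|\nabla^jH(x,y)|\le C_j\min\{d(x),d(y)\}^{-\gamma-j},
\end{equation}
with constants independent of the set.

Let $x$ approach $\partial D$. After a rigid motion and a dilation by $1/d(x)$, the point $x$ becomes $e_n$ and the domains converge to the half-space $\{z^n>0\}$. Almost surely, a Brownian bridge between two points of the half-space either stays in it or enters $\{z^n<0\}$. So the heat kernels converge pointwise. By dominated convergence and \eqref{Hder}, the rescaled regular parts converge in $C^1_{\rm loc}$ to $\mathfrak a_{n,s}|z-\bar y|^{-\gamma}$, where $\bar y=(y',-y^n)$. In particular,
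\[\frac{d(x)\,\nu(x)\cdot\nabla\tau(x)}{\tau(x)}\to-\gamma,\]
which gives the first assertion of the lemma. Also, for each fixed $L$ and all sufficiently small $d(x)$,
\begin{equation}\label{Hsign}
\nu(x)\cdot\nabla_xH(x,y)<0\quad\text{if }|x-y|\le Ld(x)\text{ and }d(y)\ge d(x).
\end{equation}

\medskip
\noindent\emph{Distant points.} From \eqref{heat}, symmetry and the boundary condition we get
\[p_t(z,y)\le Cd(y)\,t^{-(n+1)/2}e^{-c|z-y|^2/t}.\]
Indeed, this is clear if $d(y)\ge\sqrt t$, and otherwise we integrate the gradient from the nearest boundary point to $y$. The semigroup property and \eqref{heat} now give
\[|\nabla_x^2p_t(x,y)|\le Cd(y)\,t^{-(n+3)/2}e^{-c|x-y|^2/t},\qquad |\nabla_x^2G(x,y)|\le Cd(y)|x-y|^{-\gamma-3}.\]
Suppose that $|x-y|\ge Ld(x)$ with $L\ge2$. Then $d(x)d(y)\le|x-y|^2$. Apply Taylor's formula on the segment from $x$ to the boundary point $x-d(x)\nu(x)$, where $G(\cdot,y)$ vanishes. Using \eqref{Glow}, we obtain
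\[\big|G(x,y)-d(x)\,\nu(x)\cdot\nabla_xG(x,y)\big|\le\frac{Cd(x)^2d(y)}{|x-y|^{\gamma+3}}\le\frac CL\,G(x,y).\]
Fix $L$ so large that $C/L\le1$. Then $\nu(x)\cdot\nabla_xG(x,y)\ge0$.

\medskip
\noindent\emph{Nearby points.} Suppose that $0<|x-y|\le Ld(x)$, $d(y)\ge d(x)$, and $d(x)$ is small. The signed distance is smooth near $\partial D$, so
\[0\le d(y)-d(x)\le\nu(x)\cdot(y-x)+C|x-y|^2.\]
Together with \eqref{green} and \eqref{Hsign}, this gives
\[\nu(x)\cdot\nabla_xG(x,y)\ge\gamma\,\mathfrak a_{n,s}\frac{\nu(x)\cdot(y-x)}{|x-y|^{\gamma+2}}\ge-C|x-y|^{-\gamma}.\]
By \eqref{Glow}, $G(x,y)\ge cL^{-2}|x-y|^{-\gamma}$. The second assertion follows. \qed

\end{document}
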